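# THE OKA PRINCIPLE AS A DEFORMATION RETRACTION

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

We show that the holomorphic sections of a subelliptic submersion over an arbitrary Stein manifold form a strong deformation retract of the space of continuous sections (Theorem 1.1). This follows from an Oka principle, with approximation and interpolation, in which the parameter runs through an arbitrary topological space (Theorem 1.2). When the submersion is a fibration and the dimensions are positive, we prove that the inclusion of the holomorphic sections into the continuous ones is even homotopic to a homeomorphism (Theorem 1.5).

The subject goes back to Oka [O] and Grauert [Gr], who treated fiber bundles with homogeneous fibers. Gromov [G] extended their results to elliptic submersions (see also [FP]). Forstnerič [F1, Theorem 1.1] proved that the inclusion
$$\Gamma_{\rm holo}(X;Z)\hookrightarrow\Gamma_{\rm cont}(X;Z) \tag{0.1}$$
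is a weak homotopy equivalence for every subelliptic submersion $Z\to X$ onto a Stein manifold. The hypothesis has since been relaxed to its natural limit, through the theory of Oka manifolds and Oka maps [F3, F4] and Kusakabe's characterization of the parametric Oka property by convex ellipticity [K]. These theorems concern compact families of maps, and for a general Stein base they yield only a weak equivalence (see [F6, Corollary 3.3]).

Lárusson [L3] asked whether $\mathcal O(X,Y)$ is a strong deformation retract of $\mathcal C(X,Y)$ for every Stein manifold $X$ and every Oka manifold $Y$. He proved this when $X$ has a strongly plurisubharmonic Morse exhaustion with finitely many critical points, by showing that both spaces are then absolute neighborhood retracts (ANRs). He also observed that for $X=\mathbb C\setminus\mathbb N$ and $Y=\mathbb C^*$ neither space has the homotopy type of a CW complex, and he settled that example by means of Weierstrass products. Approximation and interpolation were left for future work. We answer his question in full, and include both.

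As in [L3], we argue by induction over the simplices of a complex, here the nerve of a covering of the parameter space. Approximating a family by one parametrized by the nerve would destroy the interpolation conditions. Instead we write the family, over a compact set, *exactly* as a family of local sprays on the nerve, evaluated on small vector-valued functions. We apply the known Oka principle to the sprays and substitute the functions afterwards. The use of additional complex variables for such purposes is inspired by [F3, F4].

## 1. The results.

Complex spaces are reduced and second countable, and spaces of maps carry the compact-open topology. A holomorphic submersion is a map which is locally a projection $Y_0\times{\rm ball}\to Y_0$. A family of maps $f_p\colon X\to Z$ $(p\in P)$ is *continuous* if it defines a continuous map $P\times X\to Z$. A map is holomorphic *near* a set if it is holomorphic on some open neighborhood of it.

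**Definition 1:** [F1] A holomorphic submersion $h\colon Z\to X$ is **subelliptic** if $X$ is covered by open sets $U$ with the following property. There are finitely many holomorphic maps $s_j\colon E_j\to h^{-1}(U)$, defined on holomorphic vector bundles over $h^{-1}(U)$, such that $s_j(0_z)=z$ and $h\circ s_j=h(z)$ on $E_{j,z}$, and the spaces $ds_j(E_{j,z})$ span $\ker dh_z$ for every $z$.

**Definition 2:** A holomorphic submersion $\pi\colon Z\to Y$ has the **Oka property** if the following holds. Let $B$ be a Stein space, $C\subset B$ a compact $\mathcal O(B)$-convex set, $B'\subset B$ a closed subvariety, $F\colon B\to Y$ a holomorphic map, and $D\subset\mathbb R^l$ a closed ball $(l\ge0)$. Let $g_a\colon B\to Z$ $(a\in D)$ be a continuous family of liftings of $F$ which are holomorphic on $B'$ and on a common neighborhood of $C$, and holomorphic on $B$ when $a\in\partial D$. Then $g$ is homotopic, through liftings of $F$, to a family of holomorphic liftings. The homotopy can be chosen fixed on $B'$, fixed for $a\in\partial D$, holomorphic on a common neighborhood of $C$, and as close to $g$ on $C$ as desired.

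This is a special case of the usual parametric Oka property. It holds for (stratified) subelliptic submersions and (stratified) fiber bundles with Oka fibers [F4, Corollary 1.2], and for convexly elliptic submersions [K, Theorem 1.3]. In particular it holds for the constant map of an Oka manifold.

**1.1 Theorem:** *Let $h\colon Z\to X$ be a subelliptic submersion onto a Stein manifold or, more generally, a holomorphic submersion with the Oka property onto a Stein space. Then $\Gamma_{\rm holo}(X;Z)$ is a strong deformation retract of $\Gamma_{\rm cont}(X;Z)$. In particular, $\mathcal O(X,Y)$ is a strong deformation retract of $\mathcal C(X,Y)$ for every Stein space $X$ and every Oka manifold $Y$.*

Our main result is the following more precise statement.

**1.2 Theorem:** *Let $\pi\colon Z\to Y$ be a holomorphic submersion with the Oka property, and let $d$ be a metric inducing the topology of $Z$. Let $X$ be a Stein space, $K\subset X$ a compact $\mathcal O(X)$-convex set and $X'\subset X$ a closed subvariety. Let $P$ be any topological space and $\epsilon\colon P\to(0,\infty)$ a continuous function. Suppose that $f_p\colon X\to Z$ $(p\in P)$ is a continuous family such that each $\pi f_p$ is holomorphic, and each $f_p$ is holomorphic near $K$ and on $X'$. Then there is a continuous family $f_p^t$ $(p\in P,\ t\in[0,1])$ with $f^0_p=f_p$ such that, for all $p$ and $t$,*

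(i) *$\pi f^t_p=\pi f_p$ on $X$, and $f^t_p=f_p$ on $X'$;*

(ii) *$f^t_p=f_p$ if $f_p$ is holomorphic on $X$;*

(iii) *$f^t_p$ is holomorphic near $K$, and $d(f^t_p(x),f_p(x))<\epsilon(p)$ for $x\in K$;*

(iv) *$f^1_p$ is holomorphic on $X$.*

The neighborhood of $K$ on which $f_p$ is holomorphic may depend on $p$ in any way. If it is independent of $p$, we get a common neighborhood in (iii) by first enlarging $K$ slightly. The conclusion thus contains Definition 2, so the hypothesis on the submersion $\pi$ is necessary as well as sufficient.

**1.3 Corollary:** *In Theorem 1.2 assume that $X$ is finite dimensional and that all $f_p$ are holomorphic on one open set $U\supset K\cup X'$. Given $k\in\mathbb N$, the maps $f_p^t$ can be chosen holomorphic on one open set $U'\supset K\cup X'$ and tangent to $f_p$ to order $k$ along $X'$.*

The next statement strengthens the corresponding property for Serre fibrations, which underlies [L1].

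**1.4 Corollary:** *If $\pi\colon Z\to Y$ has the Oka property and is a Hurewicz fibration, then for every closed subvariety $X'$ of a Stein space $X$ the natural map*
$$\mathcal O(X,Z)\to\mathcal O(X,Y)\times_{\mathcal O(X',Y)}\mathcal O(X',Z)$$
*is a Hurewicz fibration. In particular, so is the restriction map $\mathcal O(X,Z)\to\mathcal O(X',Z)$ for any Oka manifold $Z$.*

For fibrations one can go beyond homotopy type.

**1.5 Theorem:** *Let $X$ be a connected Stein manifold of positive dimension. Let $h\colon Z\to X$ be a holomorphic submersion with the Oka property which is a Hurewicz fibration, and whose fibers have positive dimension at every point. Then the inclusion* (0.1) *is homotopic to a homeomorphism.*

This applies to every holomorphic fiber bundle over $X$ whose fiber is a connected Oka manifold $Y$ of positive dimension. In particular, $\mathcal O(X,Y)$ and $\mathcal C(X,Y)$ are homeomorphic. We do not know whether Theorem 1.5 holds for submersions that are not fibrations. Theorems 1.1 and 1.2 need no such assumption.

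**Outline of the paper.** In section 2 we construct means of nearby points in the fibers of a submersion. In section 3 we use them to make a family holomorphic near a given compact set. Theorems 1.1 and 1.2 and the two corollaries are deduced in section 4. Theorem 1.5 is proved in section 5.

## 2. Charts and means.

In this section $\pi\colon Z\to Y$ is any holomorphic submersion and $\xi\colon Y\to X$ is a holomorphic map to a Stein space. We say that $y\in Y$ and $(y,u)\in Y\times\mathbb C^N$ lie *over* $\xi(y)$, and that $z\in Z$ lies over $\xi\pi(z)$. A *section* over $M\subset X$ is a continuous map $f\colon M\to Z$ with $\xi\pi f={\rm id}$.

We use the following extension of Siu's theorem [Si], which is the case $C=\emptyset$.

**2.1 Theorem:** [F2, Theorem 2.1] *Let $A$ be a closed Stein subvariety of a complex space $W$. Let $C\subset W$ be a compact set which is $\mathcal O(W_0)$-convex in some open Stein set $W_0\supset C$, and such that $C\cap A$ is $\mathcal O(A)$-convex. Then $A\cup C$ has a basis of open Stein neighborhoods.*

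Suppose that a section $f$ over $X$ is holomorphic on a closed subvariety $X'$ and near a compact $\mathcal O(X)$-convex set $K$. Then $f(K\cup X')$ has a basis of Stein neighborhoods. Indeed, take $A=f(X')$ and $C=f(K)$. For $W_0$ take a Stein neighborhood of $f(U)$ lying over $U$, where $U\supset K$ is a Stein open set on which $f$ is holomorphic. The same applies to sections of $\xi$.

**Definition 3:** A **chart** is a triple $c=(\Omega,\iota,r)$. Here $\Omega\subset Z$ is open, $\iota\colon\Omega\to\mathbb C^N$ is continuous, and $r$ is a continuous map to $Z$ from an open neighborhood of $\{(\pi z,\iota z):z\in\Omega\}$ in $Y\times\mathbb C^N$, such that
$$\pi r(y,u)=y,\qquad r(\pi z,\iota z)=z\quad(z\in\Omega).$$
The chart *contains* the subsets of $\Omega$. It is *holomorphic over* an open set $V\subset X$ if $\iota$ and $r$ are holomorphic at all points lying over $V$.

The first lemma is the standard fiberwise version of the Docquier–Grauert retraction.

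**2.2 Lemma:** *A compact set $A\subset Z$ with a Stein neighborhood is contained in a holomorphic chart.*

*Proof.* A smaller Stein neighborhood $\Omega$ of $A$ admits a holomorphic embedding $\iota\colon\Omega\to\mathbb C^N$. The differential of $\iota$ embeds the vertical tangent bundle of $\pi$ in $\Omega\times\mathbb C^N$. Let $\nu$ be a holomorphic complement. The map $\nu\to Y\times\mathbb C^N$, $(z,u)\mapsto(\pi z,\iota z+u)$, is injective on the zero section. It is locally biholomorphic there, by the inverse function theorem with parameters. Hence it is biholomorphic on a neighborhood of $A$ in $\nu$. Let $r$ be its inverse followed by the bundle projection, and shrink $\Omega$ accordingly. ♠

Let $c_1,\dots,c_m$ be charts and put $\Lambda=\{a\in[0,1]^m:\max a_i=1\}$. Given $y\in Y$, $a\in\Lambda$ and $u=(u_1,\dots,u_m)$ with $u_i\in\mathbb C^{N_i}$, let $k$ be the largest index with $a_k=1$. Set $z_k=r_k(y,u_k)$. For $i>k$ set $z_i=z_{i-1}$ if $a_i=0$, and otherwise
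$$z_i=r_i\bigl(y,(1-a_i)\,\iota_i(z_{i-1})+a_iu_i\bigr). \tag{2.1}$$
When all these points are defined we write $R(y,a,u)=z_m$. Then $\pi R(y,a,u)=y$, and charts with $a_i=0$ may be dropped from the list without changing $R$.

**2.3 Lemma:** *There is an open set $O$, containing $(\pi z,\iota_1z,\dots,\iota_mz)$ for every $z\in\bigcap\Omega_i$, such that $R$ is defined and continuous for $(y,u)\in O$ and $a\in\Lambda$. At the indicated point $R$ equals $z$. For fixed $a$, the map $R$ is holomorphic over any open set over which all the charts are holomorphic.*

*Proof.* For each $k$ consider the recursion that starts with $z_k=r_k(y,u_k)$ and uses (2.1) for all $i>k$, with arbitrary $a\in[0,1]^m$. At the indicated point it gives $z_i=z$ for all $i\geq k$ and all $a$. By compactness of $[0,1]^m$ it is defined and continuous for $(y,u)$ near that point, and it is holomorphic where claimed. Formula (2.1) returns $z_{i-1}$ if $a_i=0$, and $r_i(y,u_i)$ if $a_i=1$. So this recursion agrees with $R$ on the set $\{a_k=1\}$. These finitely many closed sets cover $\Lambda$. ♠

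**2.4 Lemma:** *Let $S\subset M\subset X$ be compact sets, and let $f$ be a section over $M$ such that $f(S)$ has a Stein neighborhood. Then $f(M)$ is contained in a chart which is holomorphic over a neighborhood of $S$.*

*Proof.* Lemma 2.2 applies to $f(S)$ and to every point of $Z$. We can therefore choose holomorphic charts $c_1,\dots,c_m$ and continuous functions $a_i,\theta_i\colon X\to[0,1]$ such that:

- $\theta_i=1$ on ${\rm supp}\,a_i$, and $f(M\cap{\rm supp}\,\theta_i)\subset\Omega_i$;
- $\max a_i=1$ on an open set $X_*\supset M$;
- $a_1=1$ and $\theta_2=\dots=\theta_m=0$ near $S$.

Let $\Omega$ consist of the points $z$ over $X_*$ such that $z\in\Omega_i$ whenever $\xi\pi z\in{\rm supp}\,\theta_i$. It is open and contains $f(M)$. Put
$$\iota(z)=\bigl(\theta_i(\xi\pi z)\,\iota_i(z)\bigr)_{i=1}^m,\qquad r(y,u)=R\bigl(y,a(\xi y),u\bigr),$$
where the components of $\iota$ are extended by zero.

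Given $z\in\Omega$, apply Lemma 2.3 to those charts for which $\xi\pi z\in{\rm supp}\,a_i$. It shows that $r$ is defined and continuous near $(\pi z,\iota z)$, and that $r(\pi z,\iota z)=z$. We restrict $r$ to the union of these neighborhoods. Over a neighborhood of $S$ we have $\iota=(\iota_1,0,\dots,0)$ and $r(y,u)=r_1(y,u_1)$. ♠

Now let $c_j$ $(j\in J)$ be charts indexed by a totally ordered set. Let $\sigma$ be a finite nonempty set with a map $j\colon\sigma\to J$, and let $\Delta_\sigma$ be the simplex of weights $n=(n_v)_{v\in\sigma}$ with $n_v\ge0$ and $\sum n_v=1$. For points $z_v\in\pi^{-1}(y)$ $(v\in\sigma)$ and $i\in j(\sigma)$ put
$$m_i=\sum_{j(v)=i}n_v,\qquad a_i=\frac{m_i}{\max_l m_l},\qquad u_i=\sum_{v\in\sigma}n_v\,\iota_i(z_v).$$
We define the **mean** by $\mu_\sigma(n,(z_v))=R(y,a,u)$, using the charts $c_i$, $i\in j(\sigma)$.

The mean lies in $\pi^{-1}(y)$, and it equals $z$ if all $z_v$ equal $z$. If $\tau\subset\sigma$ and $n\in\Delta_\tau$, it agrees with $\mu_\tau(n,(z_v)_{v\in\tau})$. The point of the next lemma is that $\delta$ does not depend on the number of elements of $\sigma$.

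**2.5 Lemma:** *Let $P$ be metrizable and let $f_p$ $(p\in P)$ be a continuous family of sections over a compact set $M$. Let $\{P_j\}_{j\in J}$ be a locally finite open cover of $P$ such that $c_j$ contains $f_p(M)$ for all $p\in\overline P_j$. Put $J(p)=\{j:p\in\overline P_j\}$. For every continuous $\epsilon\colon P\to(0,\infty)$ there is a continuous $\delta\colon P\to(0,\infty)$ with the following property. Suppose that $j(\sigma)\subset J(p)$, that $y$ lies over $x\in M$, and that $z_v\in\pi^{-1}(y)$ satisfy $d(z_v,f_p(x))<\delta(p)$. Then $\mu_\sigma$ is defined for all $n\in\Delta_\sigma$, and*
$$d\bigl(\mu_\sigma(n,(z_v)),f_p(x)\bigr)<\epsilon(p)/2 .$$
*On such tuples $\mu_\sigma$ is continuous. For fixed $n$ it is a composition of holomorphic maps over any open set over which the charts $c_{j(v)}$ are holomorphic.*

*Proof.* Fix $p_0$, write $f=f_{p_0}$, and choose a metric on $Y$. The set $J(p_0)$ is finite and $f(M)$ is compact. Hence there is $\eta>0$ such that, for every nonempty $I\subset J(p_0)$ and every $x\in M$, the inequalities
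$${\rm dist}(y,\pi f(x))<\eta,\qquad |u_i-\iota_if(x)|<\eta\quad(i\in I) \tag{2.2}$$
have two consequences. First, $(y,u)$ lies in the set $O$ of Lemma 2.3 for the charts $c_i$, $i\in I$. Second, $d(R(y,a,u),f(x))<\epsilon(p_0)/4$ for all $a$.

Choose $0<\delta_0<\epsilon(p_0)/8$ such that every $z$ with $d(z,f(x))<2\delta_0$ belongs to $\Omega_i$ for all $i\in J(p_0)$, and $y=\pi z$, $u_i=\iota_iz$ satisfy (2.2). The inequalities for $u_i$ are preserved by convex combinations.

For $p$ near $p_0$ we have $J(p)\subset J(p_0)$, $d(f_p,f)<\delta_0$ on $M$, and $\epsilon(p)>3\epsilon(p_0)/4$. Thus the constant $\delta_0$ serves for all such $p$. A partition of unity gives $\delta$. The last two assertions follow from Lemma 2.3. ♠

## 3. The Oka principle over a compact set.

**3.1 Proposition:** *Under the hypotheses of Theorem 1.2 assume that $P$ is metrizable, and let $L\supset K$ be a compact $\mathcal O(X)$-convex set. Then there is a continuous family $f^t_p$ with $f^0_p=f_p$ which satisfies* (i)–(iii) *and is such that every $f^1_p$ is holomorphic near $L$.*

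*Proof.* Replace $\pi$ by ${\rm id}\times\pi\colon X\times Z\to X\times Y$, the maps by their graphs, and $d$ by its sum with a metric on $X$. This preserves the Oka property. We are now in the setting of section 2: there is a map $\xi\colon Y\to X$ for which the $f_p$ are sections.

Put $F_p=\pi f_p$, and let $Q\subset P$ be the closed set of those $p$ for which $f_p$ is holomorphic on $X$. Choose compact $\mathcal O(X)$-convex sets $L_1,M$ and a Stein open set $X_1$ with $L\subset{\rm Int}\,L_1$ and $L_1\subset X_1\subset M$.

**Step 1 (charts).** Let $S=K\cup(X'\cap M)$. By Theorem 2.1 and Lemma 2.4, each $f_p(M)$ is contained in a chart which is holomorphic over a neighborhood of $S$, and over a neighborhood of $M$ if $p\in Q$. This chart contains $f_{p'}(M)$ for all $p'$ in a neighborhood of $p$. We take that neighborhood disjoint from $Q$ when $p\notin Q$.

By paracompactness we obtain a cover $\{P_j\}$ and charts $c_j$ as in Lemma 2.5. Every $c_j$ is holomorphic over a neighborhood of $S$, and over a neighborhood of $M$ if $P_j$ meets $Q$. Let $\delta$ be the function given by that lemma.

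**Step 2 (local sprays).** For each point $v\in P$ choose $j=j(v)$ with $v\in P_j$. For $p\in P_j$ set
$$\alpha_v(p)=\iota_jf_p-\iota_jf_v\colon M\to\mathbb C^{N_j}.$$
This map is holomorphic near $K$ and on $X'\cap X_1$. It is holomorphic on $X_1$ if $v,p\in Q$. We claim that there is a continuous map $\beta_v\colon P_j\to\mathcal O(X_1)^{N_j}$ such that
$$\beta_v(v)=0,\qquad \beta_v(p)=\alpha_v(p)\ \text{ on }X'\cap X_1,\qquad \beta_v(p)=\alpha_v(p)\ \text{ on }X_1\text{ if }v,p\in Q. \tag{3.1}$$

If $v\notin Q$, let $\gamma=0$. If $v\in Q$, let $\gamma\colon P_j\to\mathcal O(X_1)^{N_j}$ be a continuous extension of $\alpha_v|_{Q\cap P_j}$, given by Dugundji's theorem. The restriction $\mathcal O(X_1)^{N_j}\to\mathcal O(X'\cap X_1)^{N_j}$ is a continuous linear surjection of Fréchet spaces. By the Bartle–Graves–Michael theorem it has a continuous right inverse $E$ with $E(0)=0$. (For both theorems see [BP, Chapter II].) Then
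$$\beta_v(p)=\gamma(p)+E\bigl((\alpha_v(p)-\gamma(p))|_{X'\cap X_1}\bigr)$$
satisfies (3.1).

Consider the local spray
$$s_v(y,w)=r_j\bigl(y,\iota_jf_v(\xi y)+w\bigr).$$
It satisfies $\pi s_v(y,w)=y$ and
$$s_v\bigl(F_p(x),\alpha_v(p)(x)\bigr)=f_p(x)\qquad(x\in M,\ p\in P_j). \tag{3.2}$$
The set $F_v(L_1)$ has a basis of Stein neighborhoods in $Y$. So we can choose a relatively compact Stein neighborhood $B_v$ of it, lying over $X_1$, and an open ball $T_v\subset\mathbb C^{N_j}$ about $0$, such that $s_v$ is defined on $B_v\times T_v$ and
$$d\bigl(s_v(y,w),f_v(\xi y)\bigr)<\delta(v)/4\qquad\text{on }B_v\times T_v.$$
The map $s_v$ is holomorphic over a neighborhood of $K$, and on the subvariety lying over $X'$. It is holomorphic everywhere if $v\in Q$.

Let $A_v\subset B_v\times T_v$ be the product of a compact neighborhood of $F_v(L_1)$ and a closed ball of positive radius about $0$. Let $C_v$ be the $\mathcal O(B_v\times T_v)$-hull of the part of $A_v$ lying over $K$. Since $K$ is $\mathcal O(X)$-convex, the compact set $C_v$ also lies over $K$.

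Finally choose an open neighborhood $V_v\subset P_j$ of $v$, disjoint from $Q$ if $v\notin Q$, so small that for all $p\in V_v$
$$\epsilon(p)>\epsilon(v)/2,\qquad\delta(p)>\delta(v)/2,\qquad d(f_p,f_v)<\delta(v)/4\ \text{ on }M,$$
$$\bigl(F_p(x),\alpha_v(p)(x)\bigr)\in A_v,\qquad\bigl(F_p(x),\beta_v(p)(x)\bigr)\in A_v\qquad(x\in L_1). \tag{3.3}$$
This is possible because $\alpha_v(v)=0$ and $\beta_v(v)=0$. It follows that
$$d\bigl(s_v(y,w),f_p(\xi y)\bigr)<\delta(p)\qquad\bigl((y,w)\in B_v\times T_v,\ p\in V_v\bigr). \tag{3.4}$$

**Step 3 (induction over the nerve).** Call a finite nonempty set $\sigma\subset P$ a *simplex* if $V_\sigma=\bigcap_{v\in\sigma}V_v$ is nonempty. For a simplex $\sigma$ put
$$B_\sigma=\Bigl(\bigcap_{v\in\sigma}B_v\Bigr)\times\prod_{v\in\sigma}T_v,\qquad C_\sigma=\{(y,w)\in B_\sigma:(y,w_v)\in C_v\text{ for all }v\in\sigma\},$$
and let $B'_\sigma\subset B_\sigma$ be the subvariety lying over $X'$. Then $B_\sigma$ is Stein, and $C_\sigma$ is compact and $\mathcal O(B_\sigma)$-convex. For $\tau\subset\sigma$ the natural map ${\rm pr}\colon B_\sigma\to B_\tau$ takes $C_\sigma$ into $C_\tau$ and $B'_\sigma$ into $B'_\tau$.

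A continuous family of maps $G\colon B_\sigma\to Z$, indexed by a compact space, will be called *admissible with constant $\theta$* if each member satisfies the following.

(a) $\pi G(y,w)=y$.

(b) $G$ is holomorphic on $B'_\sigma$ and on a neighborhood of $C_\sigma$ common to the family.

(c) $G(y,w)=z$ whenever $(y,w)\in B'_\sigma$ and $s_v(y,w_v)=z$ for all $v\in\sigma$.

(d) $d(G(y,w),f_p(\xi y))\le\theta\,\epsilon(p)$ for all $(y,w)\in C_\sigma$ and all $p\in V_\sigma$.

Admissibility is preserved by continuous reparametrization of the family. It is also preserved by composition with ${\rm pr}$, since $V_\sigma\subset V_\tau$.

By (3.4) and Lemma 2.5, the maps
$$g_\sigma(n;y,w)=\mu_\sigma\bigl(n,(s_v(y,w_v))_{v\in\sigma}\bigr)\qquad(n\in\Delta_\sigma)$$
are defined on all of $B_\sigma$ and form an admissible family with constant $1/2$. They are holomorphic on $B_\sigma$ if $\sigma\subset Q$. For $n\in\Delta_\tau$ we have $g_\sigma(n;\cdot)=g_\tau(n;\cdot)\circ{\rm pr}$.

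By induction on $|\sigma|$ we construct admissible families $g^t_\sigma(n;\cdot)$, $(n,t)\in\Delta_\sigma\times[0,1]$, with constant $1-2^{-|\sigma|-1}$, such that:

- $g^0_\sigma=g_\sigma$, and $g^1_\sigma(n;\cdot)$ is holomorphic on $B_\sigma$;
- $g^t_\sigma=g_\sigma$ if $\sigma\subset Q$;
- $g^t_\sigma(n;\cdot)=g^t_\tau(n;\cdot)\circ{\rm pr}$ for $\tau\subset\sigma$ and $n\in\Delta_\tau$.

If $\sigma\subset Q$, take the constant homotopy. Otherwise these requirements already prescribe a continuous family $G_e$ for $e$ in
$$\Sigma=(\Delta_\sigma\times\{0\})\cup(\partial\Delta_\sigma\times[0,1]).$$
It is admissible with constant $1-2^{-|\sigma|}$. The set $\Sigma$ is a topological closed ball with boundary $\partial\Sigma=\partial\Delta_\sigma\times\{1\}$, and $G_e$ is holomorphic for $e\in\partial\Sigma$.

Apply Definition 2 to $B_\sigma,C_\sigma,B'_\sigma$ and the map $(y,w)\mapsto y$. We ask for an error on $C_\sigma$ less than $2^{-|\sigma|-1}\inf_{V_\sigma}\epsilon$, which is positive by the choice of the $V_v$. We obtain a family $G_{e,t}$, $(e,t)\in\Sigma\times[0,1]$, with $G_{e,0}=G_e$, which is admissible with constant $1-2^{-|\sigma|-1}$. Its members are holomorphic for $(e,t)$ in
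$$\Sigma'=(\Sigma\times\{1\})\cup(\partial\Sigma\times[0,1]).$$
Both $\Sigma'$ and $\Sigma\times[0,1]$ are contractible. Hence the map $e\mapsto(e,0)$ on $\Sigma$ extends to a continuous map $\lambda\colon\Delta_\sigma\times[0,1]\to\Sigma\times[0,1]$ which takes $\Delta_\sigma\times\{1\}$ into $\Sigma'$. Setting $g^t_\sigma(n;\cdot)=G_{\lambda(n,t)}$ completes the induction.

**Step 4 (substitution).** Let $\{\kappa_v\}_{v\in P}$ be a partition of unity whose supports are locally finite and satisfy ${\rm supp}\,\kappa_v\subset V_v$. Given $p\in P$, let $\sigma$ be the simplex $\{v:p\in{\rm supp}\,\kappa_v\}$. Then $p\in V_\sigma$ and $\kappa(p)\in\Delta_\sigma$. For $x\in L_1$ and $t\in[0,1]$ put
$$b^t_p(x)=\Bigl(F_p(x),\bigl((1-t)\alpha_v(p)(x)+t\beta_v(p)(x)\bigr)_{v\in\sigma}\Bigr).$$
By (3.3) this point lies in $B_\sigma$, and in $C_\sigma$ if $x\in K$. Define
$$\varphi^t_p(x)=\begin{cases}g_\sigma\bigl(\kappa(p);b^t_p(x)\bigr),&0\le t\le1,\\ g^{t-1}_\sigma\bigl(\kappa(p);b^1_p(x)\bigr),&1\le t\le2.\end{cases}$$
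For $p'$ near $p$, the simplex of $p'$ is a face of $\sigma$ and $p'\in V_\sigma$. By compatibility with faces we may use $\sigma$ to compute $\varphi^t_{p'}$. Thus $\varphi$ is continuous in $(p,t,x)$. It has the following properties.

- By (3.2), $\varphi^0_p=f_p$. By (a), $\pi\varphi^t_p=F_p$.
- If $x\in X'$, then $b^t_p(x)=b^0_p(x)\in B'_\sigma$ by (3.1). So $\varphi^t_p(x)=f_p(x)$ by (3.2) and (c).
- If $p\in Q$, then $\sigma\subset Q$. So $b_p^t$ and $g^t_\sigma$ are independent of $t$, and $\varphi^t_p=f_p$.
- The map $b^t_p$ is holomorphic near $K$ and takes $K$ into $C_\sigma$. By (b) and (d), $\varphi^t_p$ is holomorphic near $K$ and $d(\varphi^t_p,f_p)<\epsilon(p)$ on $K$.
- The map $b^1_p$ is holomorphic on ${\rm Int}\,L_1$, and hence so is $\varphi^2_p$.

Choose a continuous function $\chi\colon X\to[0,1]$ which equals $1$ near $L$ and has support in ${\rm Int}\,L_1$. Put $f^t_p(x)=\varphi_p^{2t\chi(x)}(x)$ for $x\in L_1$, and $f^t_p(x)=f_p(x)$ elsewhere. This family has the required properties. ♠

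## 4. Proof of Theorems 1.1 and 1.2.

*Proof of Theorem 1.2.* The continuous map $p\mapsto(f_p,\epsilon(p))$ takes $P$ into the metrizable space $\mathcal C(X,Z)\times(0,\infty)$. A solution for the tautological family on its image pulls back to a solution on $P$. We may therefore assume that $P$ is metrizable. We may also assume that $\epsilon\le1$ and, after adding a complete metric to $d$, that $d$ is complete.

Exhaust $X$ by compact $\mathcal O(X)$-convex sets $K=K_0\subset K_1\subset\cdots$ with $K_k\subset{\rm Int}\,K_{k+1}$. For $k=0,1,\dots$ apply Proposition 3.1 to the family obtained so far, with the sets $K_k\subset K_{k+1}$ and the function $2^{-k-1}\epsilon$. Place the resulting homotopy on the interval $[1-2^{-k},1-2^{-k-1}]$.

As $t\to1$, the maps $f^t_p$ converge uniformly on every $P\times K_k$. The family thus extends continuously to $t=1$. The limit $f^1_p$ is holomorphic on each ${\rm Int}\,K_k$, hence on $X$. Properties (i) and (ii) hold at every stage, and (iii) follows by summing the errors. ♠

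*Proof of Theorem 1.1.* Apply Theorem 1.2 with $\pi=h$ and $K=X'=\emptyset$ to the tautological family on $P=\Gamma_{\rm cont}(X;Z)$. By (i) the homotopy consists of sections. By (ii) and (iv) it is a strong deformation retraction onto $\Gamma_{\rm holo}(X;Z)$. ♠

*Proof of Corollary 1.3.* We adapt the graph argument of [L2] and [F2, section 5]. Choose a holomorphic map $\psi\colon X\to\mathbb C^m$ with zero set $X'$ whose components lie in the $(k+1)$-st power of the ideal sheaf of $X'$. Let $A$ be the product of $K$ and a closed ball about $0$ containing $\psi(K)$.

By Theorem 2.1, the set $A\cup(X\times\{0\})$ has a Stein neighborhood $\widehat X\subset X\times\mathbb C^m$ which misses the closed set $\{(x,\psi(x)):x\notin U\}$. Let $\widehat X'$ be the intersection of $\widehat X$ with the graph of $\psi$. The maps $\hat f_p(x,u)=f_p(x)$ are holomorphic near $A\cup\widehat X'$. Theorem 1.2, applied to $(\widehat X,A,\widehat X')$, gives a homotopy $\hat f^t_p$.

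The set of all $x$ with $\{x\}\times[0,1]\psi(x)\subset\widehat X$ is open and contains $K\cup X'$. Choose a continuous function $\eta\colon X\to[0,1]$ which is supported in this set and equals $1$ on an open set $U'\supset K\cup X'$. Follow the homotopy
$$\hat f^t_p\bigl(x,\eta(x)\psi(x)\bigr)\qquad\text{by}\qquad\hat f^1_p\bigl(x,(1-t)\eta(x)\psi(x)\bigr).$$
On $U'$ the first one is constantly equal to $f_p$. The second one is holomorphic on $U'$. At points of $X'$ it agrees with $\hat f^1_p(x,\psi(x))=f_p(x)$ modulo the ideal generated by the components of $\psi$. Properties (i)–(iv) are inherited from $\hat f^t_p$. ♠

*Proof of Corollary 1.4.* Consider a homotopy lifting problem parametrized by a space $P$. The pair $(X,X')$ can be triangulated [Gi], so $P\times X'\subset P\times X$ is a closed cofibration. By the relative lifting theorem [St], the problem has a solution in $\mathcal C(X,Z)$. Apply Theorem 1.2 to this solution, with parameter space $P\times[0,1]$ and $K=\emptyset$. By (i) the new family lifts the same homotopy, and by (ii) it has the same initial value. ♠

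## 5. Hilbert manifolds and the proof of Theorem 1.5.

An $\ell^2$-manifold is a separable metrizable space locally homeomorphic to $\ell^2$. It is a completely metrizable ANR. Call a map $e\colon E\to N$ a *hereditary equivalence* if $e^{-1}(V)\to V$ is a weak homotopy equivalence for every open set $V\subset N$. We use three known facts.

**(T1)** Every separable infinite dimensional Banach space is homeomorphic to $\ell^2$ (Kadec; see [BP]). If $E$ is a separable completely metrizable ANR, then $E\times\ell^2$ is an $\ell^2$-manifold [T].

**(T2)** Let $e\colon E\to N$ be a hereditary equivalence of $\ell^2$-manifolds and $\mathcal U$ an open cover of $N$. Then $e$ is homotopic to a homeomorphism by a homotopy each of whose tracks lies in a member of $\mathcal U$. Indeed, $e$ is a fine homotopy equivalence [Sa, section 7.5], and Ferry's approximation theorem applies [Fe, section 3].

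**(T3)** A Serre microfibration with weakly contractible fibers is a Serre fibration [W, Lemma 2.2]. It is therefore a hereditary equivalence.

**5.1 Lemma:** *Let $g\colon N_0\to N_1$ be a continuous map of $\ell^2$-manifolds, and $q\colon N_1\to W$ a continuous map to a separable metric space. Suppose that $g\colon(qg)^{-1}(V)\to q^{-1}(V)$ is a weak homotopy equivalence for every open $V\subset W$. Then for every $\eta>0$ there is a homotopy from $g$ to a homeomorphism whose tracks have $q$-images of diameter at most $4\eta$.*

*Proof.* Embed $W$ isometrically in a separable Banach space $\mathbb B$. Let $\Pi$ be the space of pairs $(m,\gamma)$, where $m\in N_0$ and $\gamma\colon[0,1]\to N_1$ is a path starting at $g(m)$. It is separable and completely metrizable. It is also an ANR: a map into $\Pi$ from a closed subset of a metric space extends to a neighborhood, by extending first $m$ and then $\gamma$. The same properties hold for the open set
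$$E=\{(m,\gamma,b)\in\Pi\times\mathbb B:\ \|q\gamma(t)-b\|<\eta\text{ for all }t\}.$$
Put $e_0(m,\gamma,b)=m$ and $e_1(m,\gamma,b)=\gamma(1)$.

Shrinking $\gamma$ to its initial point and then moving $b$ linearly to $qg(m)$ deforms $E$ fiberwise onto a section of $e_0$. So $e_0$ is a hereditary equivalence.

The map $e_1$ factors through $N'=\{(n,b):\|q(n)-b\|<\eta\}\subset N_1\times\mathbb B$. The projection $N'\to N_1$ is a hereditary equivalence for the same reason as $e_0$. The map $E\to N'$ is the restriction of the fibration $\Pi\times\mathbb B\to N_1\times\mathbb B$ to an open set, so it is a microfibration. Its fiber over $(n,b)$ is a homotopy fiber of $(qg)^{-1}(V)\to q^{-1}(V)$, where $V$ is the part of $W$ in the open $\eta$-ball about $b$. By (T3), $e_1$ is a hereditary equivalence.

Regard $e_0$ and $e_1$ as maps on $E\times\ell^2$. By (T1) and (T2), they are homotopic to homeomorphisms $\phi_i\colon E\times\ell^2\to N_i$, with tracks whose images under $qg$ and $q$, respectively, have diameter less than $\eta$. The paths $\gamma$ join $ge_0$ to $e_1$, and their $q$-images have diameter at most $2\eta$. We thus obtain a homotopy from $g\phi_0$ to $\phi_1$. Precompose it with $\phi_0^{-1}$. ♠

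Now assume the hypotheses of Theorem 1.5. Let $K_0=\emptyset$. Exhaust $X$ by nonempty compact sets $K_1,K_2,\dots$, with $K_k\subset{\rm Int}\,K_{k+1}$, which are regular sublevel sets of a strongly plurisubharmonic exhaustion function. Let $\mathcal C_k$ be the space of continuous sections of $h$ over $K_k$. For $k\ge1$ a fiberwise exponential map identifies a neighborhood of $f\in\mathcal C_k$ with an open set in the Banach space of continuous sections of $f^*\ker dh$. So $\mathcal C_k$ is an $\ell^2$-manifold. The restriction $q_k\colon\mathcal C_{k+1}\to\mathcal C_k$ is a Hurewicz fibration by [St], since $h$ is one and $K_k\subset K_{k+1}$ is a closed cofibration.

Let $\mathcal G_k\subset\mathcal C_k$ consist of the sections that extend holomorphically to a neighborhood of $K_k$. For $f\in\mathcal G_k$, the set $f(K_k)$ has a neighborhood which lies in a Stein open set and is fiberwise biholomorphic to a neighborhood of the zero section of $f^*\ker dh$ over $K_k$ [F5, Proposition 3.3.2]. The sections with values in that neighborhood form an open set $\mathcal W_f\subset\mathcal C_k$. In these coordinates $\mathcal G_k\cap\mathcal W_f$ is the trace of a linear subspace, which is infinite dimensional for $k\ge1$. Hence
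$$\mathcal H_k=\overline{\mathcal G_k}\cap\bigcup_{f\in\mathcal G_k}\mathcal W_f$$
is an $\ell^2$-manifold for $k\ge1$. It contains $\mathcal G_k$ and is open in $\overline{\mathcal G_k}$. Its elements are holomorphic on ${\rm Int}\,K_k$, and their images have Stein neighborhoods.

Restriction gives maps $o_k\colon\mathcal H_{k+1}\to\mathcal H_k$. As topological spaces,
$$\Gamma_{\rm holo}(X;Z)=\varprojlim(\mathcal H_k,o_k),\qquad\Gamma_{\rm cont}(X;Z)=\varprojlim(\mathcal C_k,q_k).$$
The space $\mathcal H_0=\mathcal C_0$ is a point.

**5.2 Lemma:** *For every open set $V\subset\mathcal H_k$, the inclusion $o_k^{-1}(V)\hookrightarrow q_k^{-1}(V)$ is a weak homotopy equivalence.*

*Proof.* Let $P$ be a closed Euclidean ball, and let $p\mapsto f_p$ be a continuous map of pairs $(P,\partial P)\to(q_k^{-1}(V),o_k^{-1}(V))$. It suffices to deform it, through maps of pairs, into $o_k^{-1}(V)$.

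By compactness there is $\epsilon>0$ with two properties. An element of $\overline{\mathcal G_k}$ that is $\epsilon$-close to some $f_p|_{K_k}$ lies in $V$. An element of $\overline{\mathcal G_{k+1}}$ that is $\epsilon$-close to some $f_p$ with $p\in\partial P$ lies in $\mathcal H_{k+1}$.

We use section 2 with $\pi=h$, $\xi={\rm id}$ and $M=K_{k+1}$. As in Step 1 of section 3, we obtain sets $P_j$, charts $c_j$, and a function $\delta$ corresponding to $\epsilon$. Every $c_j$ is holomorphic over a neighborhood of $K_k$, and over a neighborhood of $M$ if $P_j$ meets $\partial P$.

For $v\in P$ choose $j=j(v)$ with $v\in P_j$. We can approximate $f_v$ uniformly on $M$ by a section $g_v$ which is defined near $M$, is holomorphic near $K_k$, and is holomorphic near $M$ if $v\in\partial P$. For $v\in\partial P$ this is the definition of $\mathcal H_{k+1}$. Otherwise, approximate $f_v|_{K_k}$ by an element of $\mathcal G_k$, and patch it to a continuous extension of $f_v$ with a cutoff function in the chart $c_j$.

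If the approximation is close enough, then for $p$ in a neighborhood $V_v\subset P_j$ of $v$ the sections
$$z^t_{v,p}(x)=r_j\bigl(x,(1-t)\iota_jf_p(x)+t\,\iota_jg_v(x)\bigr)\qquad(t\in[0,1])$$
are $\delta(p)$-close to $f_p$ on $M$. We take $V_v$ disjoint from $\partial P$ when $v\notin\partial P$. Let $\kappa$ be a finite partition of unity subordinate to the sets $V_v$. With $\sigma$ as in Step 4 of section 3, put
$$f^t_p=\mu_\sigma\bigl(\kappa(p),(z^t_{v,p})_{v\in\sigma}\bigr).$$
Then $f^0_p=f_p$, and $f^t_p$ is $\epsilon$-close to $f_p$.

These formulas are continuous in $f_p$, and they preserve holomorphy near $K_k$. Therefore $f^t_p|_{K_k}\in\overline{\mathcal G_k}$. Likewise $f^t_p\in\overline{\mathcal G_{k+1}}$ for $p\in\partial P$. So $f^t$ is a homotopy of maps of pairs.

The sections $f^1_p=\mu_\sigma(\kappa(p),(g_v))$ extend to a continuous family on a Stein neighborhood $B$ of $M$. They are holomorphic on a common neighborhood of $K_k$. If $B$ is small enough, they are holomorphic on $B$ for $p\in\partial P$. Definition 2 on $B$, with sufficiently close approximation on $K_k$, completes the deformation. ♠

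*Proof of Theorem 1.5.* Put $t_k=1-2^{-k}$. We construct complete metrics $\rho_k$ on $\mathcal C_k$, and homotopies $H_k\colon\mathcal H_k\times[0,1]\to\mathcal C_k$ from the inclusion to a homeomorphism $\phi_k$. We require that $H_k$ be stationary for $t\ge t_k$, that
$$\rho_k\bigl(q_kH_{k+1}(f,t),\,H_k(o_kf,t)\bigr)\le2^{-k}\qquad(f\in\mathcal H_{k+1},\ t\in[0,1]), \tag{5.1}$$
and that both $q_k$ and $q_k'=\phi_ko_k\phi_{k+1}^{-1}$ be $1$-Lipschitz maps $\mathcal C_{k+1}\to\mathcal C_k$. The case $k=0$ is trivial.

Suppose that $H_k$ and $\rho_k$ are given. On $q_k^{-1}(\mathcal H_k)\times[0,t_k]$, lift the homotopy $H_k(q_kf,t)$ through the fibration $q_k$, starting from the inclusion. The final map $\Psi\colon q_k^{-1}(\mathcal H_k)\to\mathcal C_{k+1}$ covers the homeomorphism $\phi_k$. It is the standard comparison map between the pull-backs of $q_k$ by two homotopic maps, so it is a fiber homotopy equivalence.

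By Lemma 5.2, the map $g=\Psi|_{\mathcal H_{k+1}}$ satisfies the hypothesis of Lemma 5.1 with $q=q_k$. Define $H_{k+1}$ on $[0,t_k]$ to be the lifted homotopy. On $[t_k,t_{k+1}]$ let it be the homotopy given by Lemma 5.1 with $4\eta=2^{-k}$, and keep it stationary afterwards. Then (5.1) holds. For $\rho_{k+1}$ take any complete metric plus the pull-backs of $\rho_k$ by $q_k$ and $q'_k$. This completes the induction.

By (5.1), for $f\in\Gamma_{\rm holo}(X;Z)$ the limits
$$H(f,t)|_{K_l}=\lim_{k\to\infty}H_k(f|_{K_k},t)|_{K_l}$$
exist in the metric $\rho_l$, uniformly in $(f,t)$. They define a homotopy $H$ in $\Gamma_{\rm cont}(X;Z)$ which starts at the inclusion (0.1).

It remains to show that $H(\cdot,1)$ is a homeomorphism. The argument is that of Brown [B]. The maps $\phi_k$ identify $\Gamma_{\rm holo}(X;Z)$ with $\varprojlim(\mathcal C_k,q'_k)$. At $t=1$, (5.1) says that $\rho_k(q_k,q_k')\le2^{-k}$. Under this identification, $H(\cdot,1)$ sends an element $(a_k)$ to an element $(b_k)\in\varprojlim(\mathcal C_k,q_k)$ with $\rho_k(a_k,b_k)\le2^{1-k}$.

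Interchanging $q_k$ and $q'_k$ in the limit construction gives a continuous map in the opposite direction, with the same estimate. Since the bonding maps are $1$-Lipschitz, two elements of the same inverse limit coincide if their $\rho_k$-distances tend to $0$. Hence the two maps are inverse to each other. ♠

## References.

[BP] C. Bessaga, A. Pełczyński: *Selected Topics in Infinite-Dimensional Topology.* PWN, Warsaw, 1975.

[B] M. Brown: Some applications of an approximation theorem for inverse limits. Proc. Amer. Math. Soc. **11** (1960), 478–483.

[Fe] S. Ferry: The homeomorphism group of a compact Hilbert cube manifold is an ANR. Ann. of Math. **106** (1977), 101–119.

[F1] F. Forstnerič: The Oka principle for sections of subelliptic submersions. Math. Z. **241** (2002), 527–551.

[F2] F. Forstnerič: Extending holomorphic mappings from subvarieties in Stein manifolds. Ann. Inst. Fourier **55** (2005), 733–751.

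[F3] F. Forstnerič: Oka manifolds. C. R. Math. Acad. Sci. Paris **347** (2009), 1017–1020.

[F4] F. Forstnerič: Oka maps. C. R. Math. Acad. Sci. Paris **348** (2010), 145–148.

[F5] F. Forstnerič: *Stein Manifolds and Holomorphic Mappings.* 2nd ed., Springer, Cham, 2017.

[F6] F. Forstnerič: From Stein manifolds to Oka manifolds: the h-principle in complex analysis. arXiv:2509.21197.

[FP] F. Forstnerič, J. Prezelj: Oka's principle for holomorphic submersions with sprays. Math. Ann. **322** (2002), 633–666.

[Gi] B. Giesecke: Simpliziale Zerlegung abzählbarer analytischer Räume. Math. Z. **83** (1964), 177–213.

[Gr] H. Grauert: Analytische Faserungen über holomorph-vollständigen Räumen. Math. Ann. **135** (1958), 263–273.

[G] M. Gromov: Oka's principle for holomorphic sections of elliptic bundles. J. Amer. Math. Soc. **2** (1989), 851–897.

[K] Y. Kusakabe: Elliptic characterization and unification of Oka maps. Math. Z. **298** (2021), 1735–1750.

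[L1] F. Lárusson: Model structures and the Oka principle. J. Pure Appl. Algebra **192** (2004), 203–223.

[L2] F. Lárusson: Mapping cylinders and the Oka principle. Indiana Univ. Math. J. **54** (2005), 1145–1159.

[L3] F. Lárusson: Absolute neighbourhood retracts and spaces of holomorphic maps from Stein manifolds to Oka manifolds. Proc. Amer. Math. Soc. **143** (2015), 1159–1167.

[O] K. Oka: Sur les fonctions analytiques de plusieurs variables. III. J. Sci. Hiroshima Univ. **9** (1939), 7–19.

[Sa] K. Sakai: *Geometric Aspects of General Topology.* Springer, Tokyo, 2013.

[Si] Y.-T. Siu: Every Stein subvariety admits a Stein neighborhood. Invent. Math. **38** (1976), 89–100.

[St] A. Strøm: Note on cofibrations. Math. Scand. **19** (1966), 11–14.

[T] H. Toruńczyk: Absolute retracts as factors of normed linear spaces. Fund. Math. **86** (1974), 53–67.

[W] M. Weiss: What does the classifying space of a category classify? Homology Homotopy Appl. **7** (2005), 185–195.
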